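\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\var}{var}

\title{Exact Conditions for Localizing Existential Quantifiers\\
in Dependency Quantified Boolean Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantifier localization simplifies a dependency quantified Boolean formula
(DQBF) by moving quantifiers towards the leaves and eliminating them there.
Two steps of this method are unsound in general: distributing an existential
quantifier over a disjunction, and eliminating it inside a subformula.
Ge-Ernst, Scholl, S\'i\v{c}, and Wimmer gave sufficient conditions for both.
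We give necessary and sufficient conditions. Call a step \emph{safe} if it
preserves the Skolem functions of the remaining variables, and still does so
after any occurrences of literals have been replaced by constants. We prove
that a step is safe exactly if the formula avoids certain explicit patterns.
This yields linear-time tests that strictly extend the earlier rules, and an
exact elimination rule for formulas in conjunctive normal form. Deciding
safety is coNP-complete. If we ask only for equisatisfiability, or do not
allow replacement by constants, then detecting a failure is NEXPTIME-hard, and
no characterization by efficiently checkable patterns exists.
\end{abstract}

\section{Introduction}\label{sec:intro}

Problems with partial information, such as equivalence checking of incomplete
circuits~\cite{Gitina13} and controller synthesis~\cite{Bloem14}, have short
encodings as \emph{dependency quantified Boolean formulas} (DQBFs). In a DQBF,
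each existential variable carries the set of universal variables that it may
observe. Satisfiability of DQBFs is NEXPTIME-complete~\cite{PRA01}, and
solvers rely heavily on simplification.

For ordinary quantified Boolean formulas (QBFs), one standard simplification
moves quantifiers towards the leaves~\cite{Benedetti05}. Ge-Ernst, Scholl,
S\'i\v{c}, and Wimmer~\cite{GSSW,GSW19} developed this technique for DQBFs.
They defined the semantics of non-prenex DQBFs, refuted two earlier rules
from~\cite{BCJ14}, and improved the solver HQS considerably. The solver
DQBDD~\cite{DQBDD} is also based on localization. Most rules of~\cite{GSSW}
carry over from whole formulas to subformulas at no real cost. Two of them
need substantial extra hypotheses:
\begin{align}
\exists y(D):(\varphi_1\lor\varphi_2)&\quad\leadsto\quad
 (\exists y(D):\varphi_1)\lor(\exists y'(D):\varphi_2[y'/y]),\label{eq:dist}\\
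\exists y(D):\varphi&\quad\leadsto\quad\varphi[0/y]\lor\varphi[1/y].
 \label{eq:elim}
\end{align}

As an example, consider
\begin{equation}\label{eq:running}
\forall x_1\forall x_2\,\exists v(x_1)\,\exists w(x_2):\quad
\chi\circ\Bigl(\exists y(\emptyset):
  \bigl((y\land v)\lor(\neg y\land w)\bigr)\Bigr),
\end{equation}
where $\circ\in\{\land,\lor\}$ and $\chi$ contains $x_1$ and $x_2$. The
conditions of~\cite{GSSW} allow neither step for $y$. Yet both steps are sound
for every $\chi$ if $\circ=\land$, and they are sound for $\circ=\lor$ and
$\chi=\neg x_1\lor\neg x_2$. For $\circ=\lor$ and
$\chi=\neg x_1\land\neg x_2$, both steps create new Skolem functions for $v$
and $w$.

In this paper, we determine the weakest side conditions for \eqref{eq:dist}
and \eqref{eq:elim}. To make this precise, we note two properties of the
conditions in~\cite{GSSW}. They guarantee that the Skolem functions of the
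remaining variables are preserved. Also, like all conditions saying that
certain variables do not occur in certain places, they remain true when an
occurrence of a literal is replaced by a constant. Our main result,
Theorem~\ref{th:main}, identifies the weakest conditions with these two
properties: the formula must not contain certain \emph{chains}. The theorem
holds for every formula in negation normal form, and it covers all ways of
splitting the occurrences of $y$ among several copies. We derive linear-time
tests from it and show that the exact conditions are coNP-complete. We also
prove that neither of the two properties can be given up without making the
problem NEXPTIME-hard to refute.

We know of no earlier conditions for general non-clausal DQBFs that are weaker
than those in~\cite{GSSW}. For conjunctive normal form (CNF), the closest
results are elimination by resolution~\cite{Prep15} and fork
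extension~\cite{Rabe17}; see Section~\ref{sec:elimtest}. The absence of chains
of length zero is the weak decomposability of Akshay et al.~\cite{Akshay18}.
Longer chains resemble the resolution paths of dependency
schemes~\cite{VanGelder11,DepDQBF16,ChewPeitl26}. Those schemes work on CNFs
and answer a different question, namely which dependencies can be removed; we
do not claim to subsume them. Combinatorially, chains are close to Retor\'e's
chordless alternating paths in cographs~\cite{Retore03}. Our search for a
chain follows the idea of propagation in the implication graph of a
2-CNF~\cite{APT79}.

Section~\ref{sec:prelim} fixes notation and recalls the known rules.
Section~\ref{sec:exact} proves the characterization, and
Section~\ref{sec:tests} turns it into efficient tests.
Section~\ref{sec:complexity} contains the complexity results, and
Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelim}

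We use the non-prenex DQBFs in negation normal form from~\cite{GSSW}. Such a
formula $\psi$ is a tree of $\land$- and $\lor$-gates with quantifiers
$\forall x$ and $\exists v(D_v)$ on its edges. Each variable is quantified at
most once and occurs only in the scope of its quantifier. We allow arbitrary
fan-in, and a leaf is labelled with a literal or a constant. Different
occurrences of a literal are different leaves. The \emph{matrix} $F$ is the
tree without its quantifiers, and $X$ is the set of universal variables. Free
variables act as existential variables with empty dependency sets, so we
assume that $\psi$ is closed and that $D_v\subseteq X$ for all $v$.

\begin{definition}[Semantics~\cite{GSSW}]
A \emph{candidate} $s$ assigns to each existential variable $v$ a Boolean
function $s(v)$ of the variables in $D_v$. It is a \emph{Skolem function} for
$\psi$ if the formula $s(F)$, obtained by substituting $s(v)$ for each $v$, is
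a tautology. The DQBF $\psi$ is \emph{satisfiable} if it has a Skolem
function.
\end{definition}

Thus the semantics depends only on the matrix and the dependency sets, and not
on the positions of the quantifiers.

Throughout, we fix an existential variable $y$ and write $D=D_y$. A
\emph{$y$-leaf} is labelled $y$ (\emph{positive}) or $\neg y$
(\emph{negative}). All other leaves are \emph{ordinary}. For a leaf $\ell$, let
$\dep(\ell)$ be $\{x\}$ if $\ell$ is a literal of $x\in X$, let it be $D_v$ if
$\ell$ is a literal of an existential variable $v$, and let it be empty if
$\ell$ is a constant. For a leaf, a subformula, or a set of leaves $\alpha$,
put
\[
U(\alpha)=\Bigl(\,\bigcup_{\ell\text{ leaf of }\alpha}\dep(\ell)\Bigr)
  \setminus D .
\]
These are the universal variables that can influence $\alpha$ but are hidden
from $y$. The hypotheses used in~\cite[Section~3.2]{GSSW} imply the ones in
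the following statement of their results.

\begin{theorem}[Ge-Ernst et al.]\label{th:old}
Let the left-hand side of \eqref{eq:dist} or \eqref{eq:elim} be a subformula
of $\psi$.
\begin{enumerate}
\item[(a)] Step \eqref{eq:dist} yields an equisatisfiable formula if
$U(\varphi_1)\cap U(\varphi_2)=\emptyset$ and one of these two sets is
disjoint from $\dep(\ell)$ for all leaves $\ell$ outside the subformula.
\item[(b)] Step \eqref{eq:elim} yields an equisatisfiable formula if $\varphi$
is quantifier-free and $U(\varphi)=\emptyset$.
\end{enumerate}
\end{theorem}

Two distinct leaves are \emph{conjoined} if their lowest common ancestor is an
$\land$-gate, and \emph{disjoined} if it is an $\lor$-gate. A \emph{cut} is a
set of leaves reached from the root by following all children of each
$\lor$-gate and exactly one child of each $\land$-gate. We use three standard
facts, each proved by induction on the tree. Distinct leaves of a cut are
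disjoined. A tree is false iff some cut has only false leaves. A tree is true
iff some maximal set of pairwise conjoined leaves has only true leaves. By the
last fact, the conjoined pairs determine the function that a tree computes
from its leaves.

\section{Exact Conditions for Splitting and Elimination}\label{sec:exact}

\subsection{Safe Transformations}

We study two transformations of $\psi$ into a formula $\psi'$.

A \emph{split} partitions the $y$-leaves into \emph{blocks} and gives each
block its own copy of $y$, with dependency set $D$. Step \eqref{eq:dist} is a
split into two blocks.

The \emph{elimination} of $y$ is step \eqref{eq:elim}, where quantifiers
inside $\varphi$ are first moved outwards. The new matrix is equivalent to
$F[0/y]\lor F[1/y]$. Indeed, under any assignment the context of $\varphi$
acts as a constant or as the identity, and both commute with $\lor$.

The \emph{remaining variables} are the existential variables other than $y$
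and its copies. If a candidate for the remaining variables extends to a Skolem
function for $\psi$, then it clearly extends to one for $\psi'$.

\begin{definition}[Safety]\label{def:safe}
A transformation is \emph{conservative} if every candidate for the remaining
variables that extends to a Skolem function for $\psi'$ also extends to one
for $\psi$. A \emph{restriction} of $\psi$ is obtained by replacing some
leaves, possibly none, by constants. A transformation is \emph{safe} if it is
conservative on every restriction of $\psi$.
\end{definition}

A split of a restriction uses the same blocks for the surviving $y$-leaves.
Safe transformations yield equisatisfiable formulas. In fact, conservativity
is just equisatisfiability in the presence of further constraints.

\begin{lemma}
A transformation is conservative iff $\psi$ and $\psi'$ are equisatisfiable
whenever the same quantifier-free formula $\chi$ over $X$ and the remaining
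variables is conjoined to both matrices.
\end{lemma}
\begin{proof}
Whether $s(\chi)$ is a tautology depends only on the remaining variables,
which gives one direction. For the other, given a candidate $s$ for the
remaining variables, take $\chi=\bigwedge_v(v\equiv s(v))$.
\end{proof}

\subsection{Chains}

For $k\ge1$, let $z_1,\dots,z_k$ be literals of distinct variables from
$X\setminus D$, and put $\Delta=\bigvee_{i=1}^{k-1}(z_i\land\neg z_{i+1})$.
Our obstructions are $y\land\neg y$ and the two patterns
\begin{gather}
(y\land\neg z_1)\ \lor\ \Delta\ \lor\ (z_k\land\neg y),\label{eq:straight}\\
\bigl((y\lor z_k)\land(\neg z_1\lor\neg y)\bigr)\ \lor\ \Delta.
\label{eq:twisted}
\end{gather}
The next definition says when they occur in $\psi$.

\begin{definition}[Chain]\label{def:chain}
A \emph{chain} of length $k\ge0$ consists of pairs of leaves
$(a_0,b_0),\dots,(a_k,b_k)$, called \emph{segments}, and literals
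$z_1,\dots,z_k$ of distinct variables from $X\setminus D$, such that:
\begin{enumerate}
\item[(C1)] The \emph{ends} $a_0$ and $b_k$ are a positive and a negative
$y$-leaf, respectively. The leaves $b_{i-1}$ and $a_i$ for $1\le i\le k$ are
ordinary.
\item[(C2)] For each $i$, the leaves $a_i$ and $b_i$ are conjoined, or they
are the same leaf.
\item[(C3)] Any two leaves of different segments are disjoined.
\item[(C4)] Some candidate maps every ordinary leaf of the chain to its
\emph{target}. The target of $b_{i-1}$ is $\neg z_i$ and that of $a_i$ is
$z_i$, except that a leaf $a_i=b_i$ has the target $z_i\land\neg z_{i+1}$.
\end{enumerate}
A \emph{twisted chain} has $k\ge1$ and is defined in the same way, with one
change to (C3): the pairs $\{a_0,b_k\}$ and $\{a_k,b_0\}$ are conjoined
instead of disjoined.
\end{definition}

Condition (C4) is easy to check, because each target has at most two
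variables. A universal literal must equal its target. The leaves of an
existential variable $v$ must all prescribe the same function for $v$, and it
must be a function of $D_v$. In particular,
\begin{equation}\label{eq:link}
\var(z_i)\in U(b_{i-1})\cap U(a_i)\qquad(1\le i\le k).
\end{equation}

\begin{theorem}\label{th:main}
Let $\psi$ be a DQBF in negation normal form and $y$ an existential variable.
\begin{enumerate}
\item[(a)] A split of $y$ is safe iff no chain has its ends in different
blocks.
\item[(b)] The elimination of $y$ is safe iff there is no chain of positive
length and no twisted chain.
\end{enumerate}
\end{theorem}

Every chain or twisted chain of a restriction is also one of $\psi$. Hence the
conditions of Theorem~\ref{th:main} are preserved by restrictions, and they
follow from every other condition that is preserved by restrictions and
guarantees conservativity. Part (a) also shows that there is a unique finest
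safe split. Its blocks are the connected components of the graph on the
$y$-leaves that joins the two ends of each chain.

We give two examples before the proof.

\begin{example}
Consider \eqref{eq:running} with $\circ=\lor$ and
$\chi=\neg x_1\land\neg x_2$. The segments $(y,v)$, $(\neg x_1,\neg x_2)$,
$(w,\neg y)$ form a chain with $z_1=\neg x_1$ and $z_2=x_2$, as witnessed by
$s(v)=x_1$ and $s(w)=x_2$. After this substitution we obtain a counterexample
from~\cite{GSSW}. For $\chi=\neg x_1\lor\neg x_2$, the middle pair violates
(C2). For $\circ=\land$, no leaf of $\chi$ can lie on a chain, by (C3). In
these two cases there is no chain, and both steps are safe.
\end{example}

\begin{example}\label{ex:chord}
Let $D=\emptyset$, let $x_1,x_2,x_3$ be universal, and let
\[
F=(y\land\neg x_1)\ \lor\
  \Bigl(x_2\land\bigl((x_1\land\neg x_2)\lor\neg x_3\bigr)\Bigr)
  \ \lor\ (x_3\land\neg y).
\]
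The segments $(y,\neg x_1)$, $(x_1,\neg x_2)$, $(x_2,\neg x_3)$,
$(x_3,\neg y)$ satisfy all conditions except (C3), which fails because the
leaves $x_2$ and $\neg x_2$ are conjoined. Any chain would have to use these
two leaves in consecutive segments. So both steps are safe.
\end{example}

\subsection{Proof of the Characterization}

The following lemma reduces a tree of any depth to a flat formula.

\begin{lemma}\label{lem:cuts}
For any two cuts $K$ and $K'$ of $F$, there are partitions $(A_g)_{g\in G}$ of
$K$ and $(B_g)_{g\in G}$ of $K'$ with the following properties.
\begin{enumerate}
\item[(i)] For each $g$, either $A_g=B_g$ is a singleton, or every leaf of
$A_g$ is conjoined with every leaf of $B_g$.
\item[(ii)] For $g\ne h$, every leaf of $A_g\cup B_g$ is disjoined from every
leaf of $A_h\cup B_h$.
\item[(iii)] If truth values for the leaves make $F$ true, then for some $g$
both $A_g$ and $B_g$ contain a true leaf.
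\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the tree. For a leaf, take a single index. At an
$\lor$-gate, each cut is a union of cuts of the children, and we take the
disjoint union of the families for the children. At an $\land$-gate where both
cuts choose the same child, take the family for that child. If they choose
different children, take a single index with $A_g=K$ and $B_g=K'$. Then (iii)
holds because every cut of a true tree contains a true leaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{The conditions are necessary.}
Take a chain or twisted chain and a candidate as in (C4). In each maximal
subtree that contains none of its leaves, replace all leaves by the neutral
element of the parent gate. The restricted matrix simplifies to a tree on the
leaves of the chain with the same conjoined pairs. Under the candidate it is
therefore equivalent to $y\land\neg y$, to \eqref{eq:straight}, or to
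\eqref{eq:twisted}.

No function of $D$ for $y$ makes any of these a tautology: fix the variables
in $D$, and give all $z_i$ the resulting value of $y$. Now suppose that the
ends of a chain lie in different blocks. Setting the copy at $a_0$ to $1$ and
the copy at $b_k$ to $0$ gives $1$ if $k=0$, and the tautology
$\neg z_1\lor\Delta\lor z_k$ if $k\ge1$. Eliminating $y$ from
\eqref{eq:straight} or \eqref{eq:twisted} gives the same tautology. So the
respective transformation is not conservative on this restriction.

\medskip\noindent\textbf{The conditions are sufficient.}
Since the conditions are preserved by restrictions, it suffices to construct a
forbidden chain or twisted chain when the transformation is not conservative
on $\psi$ itself. Let $s$ be a candidate for the remaining variables that
extends to a Skolem function for $\psi'$, but not to one for $\psi$. We
evaluate ordinary leaves using $s$.

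\medskip\noindent\emph{Step 1: Two falsifying assignments.}
For some assignment to $D$, neither value of $y$ makes $F$ true under all its
extensions to $X$. So there are assignments $\mu,\mu'$ to $X$ that agree on
$D$, a cut $K$ whose leaves are false under $\mu$ with $y=0$, and a cut $K'$
whose leaves are false under $\mu'$ with $y=1$. All $y$-leaves in $K$ are
positive, and all those in $K'$ are negative. Apply Lemma~\ref{lem:cuts}, and
let $A_g^\circ$ and $B_g^\circ$ be the sets of ordinary leaves in $A_g$ and
$B_g$.

Let $Z\subseteq X\setminus D$ be the set on which $\mu$ and $\mu'$ differ. For
$P\subseteq Z$, let $\nu_P$ agree with $\mu'$ on $P$ and with $\mu$ elsewhere.
For an ordinary leaf $\ell$, put $Z(\ell)=Z\cap\dep(\ell)$. Then:
\begin{enumerate}
\item[(F1)] If $\ell$ is false under $\mu$ and true under $\nu_P$, then
$Z(\ell)\cap P\ne\emptyset$.
\item[(F2)] If $Z(\ell)\subseteq P$, then $\ell$ has the same value under
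$\nu_P$ as under $\mu'$.
\end{enumerate}

\noindent\emph{Step 2: Initial and final indices.}
In the case of a split, fix a Skolem function for $\psi'$ that extends $s$.
Each copy of $y$ has the same value under all $\nu_P$, and we call a $y$-leaf
\emph{active} if it is true for this value. An active positive leaf and an
active negative leaf lie in different blocks. In the case of elimination, we
call all $y$-leaves active.

An index $g$ is \emph{initial} if $A_g$ contains an active leaf, \emph{final}
if $B_g$ contains one, and \emph{inner} if it is neither. Since $K\cap K'$ has
no $y$-leaf, the second alternative of Lemma~\ref{lem:cuts}(i) holds for
initial and final indices. In the case of a split, an index that is both
initial and final thus gives a forbidden chain of length $0$. So in that case
we may assume that there is no such index. Put
\[
B_*=\bigcup_{g\text{ initial}}B_g^\circ,\qquad
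A_*=\bigcup_{g\text{ final}}A_g^\circ .
\]
We claim:
\begin{enumerate}
\item[($\ast$)] Every $\nu_P$ makes true a leaf of $B_*$, or a leaf of $A_*$,
or a leaf in each of $A_g^\circ$ and $B_g^\circ$ for some inner $g$.
\end{enumerate}
Indeed, $F$ is true under $\nu_P$, either with the values of the copies or,
for elimination, with some value of $y$. By Lemma~\ref{lem:cuts}(iii), there
are true leaves $a\in A_g$ and $b\in B_g$ for some $g$. They are not both
$y$-leaves: for a split, $g$ would be initial and final, and for elimination,
$y$ and $\neg y$ cannot both be true. If $a$ is a $y$-leaf, then $g$ is
initial and $b\in B_*$. If $b$ is a $y$-leaf, then $a\in A_*$. If both are
ordinary, then ($\ast$) holds whether $g$ is initial, final, or inner.

\medskip\noindent\emph{Step 3: Propagation.}
Let $P_0=\bigcup_{b\in B_*}Z(b)$. In round $t=1,2,\dots$ we consider
$\nu_{P_{t-1}}$. By (F2), it makes no leaf of $B_*$ true. If it makes a leaf
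of $A_*$ true, call this leaf $\alpha_t$ and stop. Otherwise choose an inner
index $g(t)$ as in ($\ast$) and a true leaf $\alpha_t\in A_{g(t)}^\circ$, and
put
\[
P_t=P_{t-1}\cup Z(\alpha_t)\cup\bigcup_{b\in B_{g(t)}^\circ}Z(b).
\]
By (F2), the leaves of $B_{g(t)}^\circ$ are false in all later rounds. So the
indices $g(t)$ are distinct, and the process stops in some round $T$.

\medskip\noindent\emph{Step 4: Tracing back.}
The \emph{rank} of a variable is the least $t$ such that $P_t$ contains it, or
$\infty$ if there is none. By (F1), the least rank $\pi(t)$ of a variable in
$Z(\alpha_t)$ satisfies $\pi(t)<t$. Iterating $\pi$ from $T$ gives
\[
0=t_0<t_1<\dots<t_k=T,\qquad t_{i-1}=\pi(t_i),\qquad k\ge1.
\]
For $1\le i\le k$, put $a_i=\alpha_{t_i}$, choose $u_i\in Z(a_i)$ of rank
$t_{i-1}$, and let $z_i$ be the literal of $u_i$ that is false under $\mu$.
The $u_i$ are distinct because their ranks are. Choose $b_0\in B_*$ with
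$u_1\in Z(b_0)$. For $0<i<k$, put $b_i=a_i$ if $u_{i+1}\in Z(a_i)$. Otherwise
choose $b_i\in B_{g(t_i)}^\circ$ with $u_{i+1}\in Z(b_i)$, which is possible
because $u_{i+1}$ has rank $t_i$.

We have $b_0\in B_g$ for an initial $g$ and $a_k\in A_h$ for a final $h$.
Choose active leaves $a_0\in A_g$ and $b_k\in B_h$. Then (C1) holds, and
Lemma~\ref{lem:cuts}(i) gives (C2). The segments $1,\dots,k-1$ belong to
distinct inner indices. If $g\ne h$, then Lemma~\ref{lem:cuts}(ii) gives (C3).
The case $g=h$ arises only for elimination. Here $a_0,a_k\in K$ are disjoined,
$b_0,b_k\in K'$ are disjoined, and parts (i) and (ii) of the lemma give the
rest of the twisted form of (C3). For a split, the two ends are active and so
lie in different blocks.

\medskip\noindent\emph{Step 5: Verifying (C4).}
If $a_i$ is a universal literal, then it is a literal of $u_i$ that is false
under $\mu$, so it equals $z_i$. It is not the leaf $b_i$, because
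$Z(a_i)=\{u_i\}$. Likewise, a universal literal $b_i$ is a literal of
$u_{i+1}$ that is false under $\mu'$, so it equals $\neg z_{i+1}$.

Now let $v$ be a remaining variable, and put $Z_v=Z\cap D_v$. The target of
any $v$-leaf of the chain uses only variables from $Z_v$. So if there is only
one such leaf, we can define a function for $v$ that meets its target. Suppose
that there are two distinct $v$-leaves, in segments $i\le j$.

If $i=j$, then $0<i<k$ and $u_{i+1}\in Z(b_i)=Z(a_i)$, so we would have chosen
$b_i=a_i$. Hence $i<j$, and $Z_v\subseteq P_{t_i}$ by Step~3. The leaf $b_j$ is
not a $v$-leaf: either it is a $y$-leaf, or $Z(b_j)$ contains $u_{j+1}$, which
has rank $t_j>t_i$. So the later leaf is $a_j$, and $a_j\ne b_j$. As
$u_j\in Z_v$ has rank $t_{j-1}$, we get $j=i+1$. The leaf $a_i$ is not a
$v$-leaf: either it is a $y$-leaf, or $Z(a_i)$ contains $u_i$, whose rank is
smaller than the least rank $t_i$ in $Z(a_j)=Z_v$. So the earlier leaf is
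$b_i$, and $b_i\ne a_i$.

It follows that $b_i\in K'$ is false under $\mu'$. On the other hand,
$a_{i+1}$ is true under $\nu_{P_{t_{i+1}-1}}$, and hence under $\mu'$ by (F2).
The two leaves therefore carry opposite literals of $v$. Their targets
$\neg z_{i+1}$ and $z_{i+1}$ are opposite too, so one function for $v$ meets
both. Since any two $v$-leaves of the chain have this form, there is no third
one. Choosing such a function for every $v$ gives the candidate required in
(C4).
\end{proof}

\section{Taking Advantage of the Characterization}\label{sec:tests}

Any test that excludes the forbidden chains is a sound side condition. We give
one test for each step. Running times refer to the size of the tree together
with the dependency sets.

\subsection{Distributing over Disjunctions}

Let $\exists y(D):(\varphi_1\lor\dots\lor\varphi_n)$ be a subformula of
$\psi$. A \emph{side formula} is a child of a gate above this subformula that
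does not contain it. It is \emph{disjunctive} or \emph{conjunctive} according
to that gate. Let $\Gamma$ be the graph whose vertices are the $\varphi_i$ and
the disjunctive side formulas, with $\alpha$ and $\beta$ adjacent iff
$U(\alpha)\cap U(\beta)\ne\emptyset$.

\begin{theorem}\label{th:components}
It is safe to use a separate copy of $y$ for each connected component of
$\Gamma$, and the components can be computed in linear time.

Conversely, let $\varphi_i$ and $\varphi_j$, $i\neq j$, lie in one component.
Then $\varphi_1,\dots,\varphi_n$ and the side formulas can be replaced by
formulas with the same sets $U$ such that giving $\varphi_i$ and $\varphi_j$
different copies of $y$ changes satisfiability.
\end{theorem}
\begin{proof}
Consider a chain with ends in $\varphi_i$ and $\varphi_j$, where $i\ne j$. Its
ends are disjoined, so it has positive length. By (C3), each of its leaves is
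disjoined from one of the ends, and therefore lies in no conjunctive side
formula. Leaves in different vertices of $\Gamma$ are disjoined, so each
segment lies in a single vertex. By \eqref{eq:link}, consecutive segments lie
in equal or adjacent vertices. Thus $\varphi_i$ and $\varphi_j$ are connected,
and Theorem~\ref{th:main}(a) applies.

To compute the components, join each vertex to the variables of its leaves
$\ell$ with $U(\ell)\ne\emptyset$. Join each existential variable $v$ among
these to the elements of $D_v\setminus D$. The resulting graph has linear size
and connects the same vertices as $\Gamma$.

For the converse, move all quantifiers to the front and take a shortest path
$\gamma_0=\varphi_i,\gamma_1,\dots,\gamma_k=\varphi_j$ in $\Gamma$. Choose
$z_r\in U(\gamma_{r-1})\cap U(\gamma_r)$. These variables are distinct because
the path is shortest. Replace $\gamma_0,\dots,\gamma_k$ by the terms of
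\eqref{eq:straight} in order, the other vertices by $0$, and the conjunctive
side formulas by $1$. Restore the sets $U$ by adding disjuncts
$x\land\neg x$. The matrix is now equivalent to \eqref{eq:straight}, so the
formula is unsatisfiable before the split and satisfiable after it.
\end{proof}

The hypothesis of Theorem~\ref{th:old}(a) makes $\varphi_1$ or $\varphi_2$ an
isolated vertex of $\Gamma$, and it also constrains the conjunctive side
formulas. Theorem~\ref{th:components} ignores the latter and asks only for
different components. By its second part, no test that knows only these sets
$U$ and the gates above the subformula can do better, even if the test need
only guarantee equisatisfiability. Example~\ref{ex:chord} shows that
Theorem~\ref{th:main} gains further by looking inside the vertices.

\subsection{Eliminating Variables}\label{sec:elimtest}

We define three sets of ordinary leaves:
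\begin{itemize}
\item $L^+$: those conjoined with a positive and disjoined from a negative
$y$-leaf;
\item $L^-$: those conjoined with a negative and disjoined from a positive
$y$-leaf;
\item $R$: those disjoined from a positive and from a negative $y$-leaf.
\end{itemize}
Let $\sim$ be the finest equivalence relation on $X\setminus D$ such that
$U(a)\cup U(b)$ lies within one class whenever $a,b\in R$ are equal or
conjoined.

\begin{theorem}\label{th:elimtest}
If no variable of $U(L^+)$ is equivalent to a variable of $U(L^-)$, then the
elimination of $y$ is safe. This can be checked in linear time.
\end{theorem}
\begin{proof}
In a chain of positive length or a twisted chain, we have $b_0\in L^+$,
$a_k\in L^-$, and $a_i,b_i\in R$ for $0<i<k$. By \eqref{eq:link},
$\var(z_1)\in U(L^+)$, $\var(z_k)\in U(L^-)$, and
$\var(z_1)\sim\dots\sim\var(z_k)$. So Theorem~\ref{th:main}(b) applies.

A bottom-up pass finds the subtrees that contain positive or negative
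$y$-leaves, and a top-down pass then finds $L^+$, $L^-$, and $R$. Discard the
leaves $\ell\in R$ with $U(\ell)=\emptyset$. Mark each $\land$-gate with at
least two children that contain leaves of $R$. The leaves of $R$ below a
marked gate are connected through conjoined pairs, and every conjoined pair in
$R$ lies below a marked gate. Join each leaf of $R$ to its highest marked
ancestor, if any, and to its variable. Join each existential variable $v$
among these to the elements of $D_v\setminus D$. The components of this graph
give $\sim$.
\end{proof}

If $y$ is quantified at $\varphi$, then a leaf outside $\varphi$ has the same
relation to all $y$-leaves. Hence $L^+$ and $L^-$ lie inside $\varphi$, and
Theorem~\ref{th:elimtest} contains Theorem~\ref{th:old}(b). Formula
\eqref{eq:running} with $\circ=\land$ passes both new tests, so both
improvements are strict.

For a CNF, elimination amounts to replacing the clauses that contain $y$ or
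$\neg y$ by their resolvents on $y$. Here the exact condition is simple.

\begin{corollary}\label{cor:cnf}
Let $F$ be a CNF in which no clause contains both $y$ and $\neg y$. The
elimination of $y$ is safe iff $\dep(a)\cap\dep(b)\subseteq D$ for all
\emph{different} literals $a$ and $b$ such that $a$ occurs in a clause with
$y$ and $b$ occurs in a clause with $\neg y$.
\end{corollary}
\begin{proof}
Distinct leaves are disjoined iff they lie in the same clause. No clause
contains both ends of a chain, so there is no chain of positive length, and
every twisted chain has length $1$. Such a twisted chain consists of $a_0$ and
$a_1$ in one clause and $b_0$ and $b_1$ in another. Condition (C4) can be met
iff $a_1$ and $b_0$ carry different literals and
$U(a_1)\cap U(b_0)\ne\emptyset$.
\end{proof}

The dependency condition for elimination by resolution in~\cite{Prep15}
requires $\dep(a)\subseteq D$ for all literals on one of the two sides. It is
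a special case of Corollary~\ref{cor:cnf}. (The separate rule given there for
variables defined by gates is not covered.) Soundness for a single clause on
each side, with $D$ the intersection of their dependencies, is Rabe's fork
extension~\cite{Rabe17} read backwards.

\section{Complexity Results}\label{sec:complexity}

The tests of Section~\ref{sec:tests} do not recognize all safe steps. Unless
$\mathrm{P}=\mathrm{NP}$, no polynomial-time test does. Our reduction uses one
path for the variables and one for the clauses of a CNF, an idea that Nguyen
and Stra{\ss}burger~\cite{NS22} use for alternating cycles.

\begin{theorem}\label{th:conp}
Deciding whether a split is safe, and deciding whether an elimination is safe,
are coNP-complete. This holds already for QBFs $\exists y\,\forall X:F$ in
which $F$ has depth four and exactly two $y$-leaves.
\end{theorem}
\begin{proof}
Chains and twisted chains have polynomial size and can be checked in
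polynomial time. So both problems are in coNP by Theorem~\ref{th:main}.

Let $C_1\land\dots\land C_m$ be a CNF over $u_1,\dots,u_n$. Take
$X=\{p_0,\dots,p_n,q_0,\dots,q_m\}$ and $D=\emptyset$. For each literal
$\lambda\in\{u_i,\neg u_i\}$ put
\[
G_\lambda=\neg p_i\land\Bigl(p_{i-1}\lor
  \bigvee_{j:\,\lambda\in C_j}(q_{j-1}\land\neg q_j)\Bigr),
\]
and let
\[
F=(y\land\neg p_0)\ \lor\ \bigvee_\lambda G_\lambda\ \lor\
  (p_n\land\neg q_0)\ \lor\ (q_m\land\neg y).
\]
The two $y$-leaves are disjoined, so there is no twisted chain and no chain of
length $0$. Thus separating the two leaves is safe iff there is no chain, and
the same holds for eliminating $y$. We show that there is a chain iff the CNF
is satisfiable.

A chain starts with $(y,\neg p_0)$. A leaf $p_{i-1}$ is conjoined only with
the leaf $\neg p_i$ of the same $G_\lambda$. So for $i=1,\dots,n$ the chain
continues with a segment $(p_{i-1},\neg p_i)$ in some $G_{\lambda_i}$, where
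$\lambda_i\in\{u_i,\neg u_i\}$, and then with $(p_n,\neg q_0)$. A leaf
$q_{j-1}$ is conjoined only with a leaf $\neg q_j$ and a leaf $\neg p_i$, and
the variable $p_i$ has already been used. So for $j=1,\dots,m$ the chain
continues with a segment $(q_{j-1},\neg q_j)$ in some $G_{\kappa_j}$, where
$\kappa_j\in C_j$. It ends with $(q_m,\neg y)$.

Every sequence of this form satisfies (C1), (C2), and (C4). Two $q$-segments
in the same $G_\lambda$ are disjoined, but their leaves are conjoined with the
leaf $\neg p_i$ of $G_\lambda$. Hence (C3) holds iff no $\kappa_j$ equals any
$\lambda_i$. This says that the assignment making all $\lambda_i$ false makes
all $\kappa_j$ true. Such choices exist iff the CNF is satisfiable.
\end{proof}

One might hope for a version of Theorem~\ref{th:main} with plain
equisatisfiability in place of conservativity, or without restrictions. The
next theorem rules out both.

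\begin{theorem}\label{th:nexp}
For splits and for eliminations, each of the following problems is
NEXPTIME-hard:
\begin{enumerate}
\item[(a)] Does the transformation fail to be conservative on $\psi$?
\item[(b)] Does it change the satisfiability of some restriction of $\psi$?
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:nexp}. The main difficulty in (b) is that a
restriction can delete the clauses of the hard instance. We arrange that any
such deletion also destroys the counterexample. Since
$\mathrm{NP}\ne\mathrm{NEXPTIME}$ by the nondeterministic time
hierarchy~\cite{Cook73}, neither problem is in NP. So, unconditionally,
neither can be characterized by obstructions of polynomial size that are
checkable in polynomial time.

\section{Conclusions}\label{sec:conclusions}

We have characterized the safe applications of the two localization rules that
need substantial side conditions. Chains and twisted chains are the only
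obstructions. Finding them is NP-complete, but simple connectivity tests
already extend the known rules, and for CNFs the exact condition can be
checked directly.

Our results concern one variable at a time and formulas given as trees. For
circuits with shared gates, the conditions remain sufficient when applied to
the unfolded tree, but we claim neither necessity nor linear running time. We
have not implemented the tests, so their effect on solvers remains to be
measured.

\appendix
\section{Proof of Theorem~\ref{th:nexp}}\label{app:nexp}

We reduce from the satisfiability of a prenex DQBF $\Phi$ with matrix
$C_1\land\dots\land C_m$ in CNF, where $m\ge1$ and no clause is tautological.
This problem is NEXPTIME-complete, by~\cite{PRA01} and the usual translation
into CNF. In both parts, $y$ is a fresh variable with $D=\emptyset$ and two
leaves. The formula $\psi'$ results from $\psi$ either by separating these
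leaves or by eliminating $y$; the argument is the same.

\medskip\noindent\textbf{(a)}
Conjoin $(y\land\neg x)\lor(x\land\neg y)$ to the matrix of $\Phi$, where $x$
is a fresh universal variable. The resulting formula $\psi$ is unsatisfiable,
while $\psi'$ is satisfiable iff $\Phi$ is.

\medskip\noindent\textbf{(b)}
Let $E$ be the set of existential variables of $\Phi$. Add universal variables
$x_1,\dots,x_m$ and $r_v$ for $v\in E$, and existential variables $w_j$ with
$D_{w_j}=\{x_j\}$. Add $x_1,\dots,x_m$ and $r_v$ to the dependency set of each
$v\in E$. The matrix of $\psi$ is $\Theta\land\Lambda$, where
\begin{align*}
\Theta&=(y\land\neg w_1)\lor\bigvee_{j=1}^{m-1}(w_j\land\neg w_{j+1})
        \lor(w_m\land\neg y),\\
\Lambda&=\bigwedge_{j=1}^m\bigl((w_j\lor x_j)\land(\neg w_j\lor C_j)\bigr)
  \land\bigwedge_{v\in E}
  \bigl(\neg x_1\lor\dots\lor\neg x_m\lor(v\equiv r_v)\bigr),
\end{align*}
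and the last part of $\Lambda$ is written in CNF.

Suppose that $\Phi$ is satisfiable. Put $s(w_j)=\neg x_j$. Let $s(v)$ be $r_v$
if all $x_j$ are $1$, and let it follow a Skolem function for $\Phi$
otherwise. Then $s(\Lambda)$ is a tautology. Since $\Theta$ becomes a
tautology after elimination, or after setting the two copies to $1$ and $0$,
the formula $\psi'$ is satisfiable.

On the other hand, every Skolem function for $\psi$ must have $w_j=1$ at
$x_j=0$. It must also have $w_j=0$ at $x_j=1$: when $x_1=\dots=x_m=1$, each
$v\in E$ equals $r_v$, so the universal variables can falsify $C_j$. Thus
$w_j=\neg x_j$, and $\Theta$ becomes pattern \eqref{eq:straight}. Hence $\psi$
is unsatisfiable, and the transformation changes the satisfiability of $\psi$
itself.

Now suppose that $\Phi$ is unsatisfiable. Let $\psi_\rho$ be a restriction
whose transformed version is satisfiable. We show that $\psi_\rho$ is
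satisfiable too.

\emph{Case 1: Some leaf of $\Theta$ is replaced.}
In $\psi$ the two $y$-leaves are disjoined, so there is no twisted chain and
no chain of length $0$. By (C3), every chain lies in $\Theta$. As the sets
$D_{w_j}$ are distinct singletons, its segments are terms of $\Theta$, and by
\eqref{eq:link} it passes through all terms. So $\psi_\rho$ has no chain, and
it is satisfiable by Theorem~\ref{th:main}.

\emph{Case 2: $\Theta$ is unchanged.}
Some candidate $s$ makes the restricted formula $\Lambda_\rho$ a tautology.
Suppose that no leaf in the clauses $w_j\lor x_j$ and $\neg w_j\lor C_j$ was
replaced by $1$, for any $j$. Then $s$ makes these clauses tautologies in
their original form. Fixing all $x_j$ and $r_v$ to $0$ then yields a Skolem
function for $\Phi$, a contradiction.

So for some $j$, one of these two clauses contains the constant $1$. The
variable $w_j$ occurs nowhere else in $\Lambda$. Change $s(w_j)$ to the
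constant $c$ that makes its original literal in the other clause true. Then
$\Lambda_\rho$ remains a tautology. Put $s(y)=1-c$. Under every assignment,
the sequence $y,w_1,\dots,w_m,y$ now contains both truth values and begins and
ends with the same one. It therefore has a $1$ directly followed by a $0$,
which makes $\Theta$ true. Hence $\psi_\rho$ is satisfiable. \qed

\begin{thebibliography}{99}\small

\bibitem{Akshay18} S.~Akshay, S.~Chakraborty, S.~Goel, S.~Kulal, S.~Shah,
What's hard about Boolean functional synthesis?, CAV 2018.

\bibitem{APT79} B.~Aspvall, M.~F. Plass, R.~E. Tarjan, A linear-time algorithm
for testing the truth of certain quantified Boolean formulas, Inform. Process.
Lett. 8 (1979).

\bibitem{BCJ14} V.~Balabanov, H.-J.~K. Chiang, J.-H.~R. Jiang, Henkin
quantifiers and Boolean formulae: A certification perspective of DQBF,
Theoret. Comput. Sci. 523 (2014).

\bibitem{Benedetti05} M.~Benedetti, Quantifier trees for QBFs, SAT 2005.

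\bibitem{Bloem14} R.~Bloem, R.~K\"onighofer, M.~Seidl, SAT-based synthesis
methods for safety specs, VMCAI 2014.

\bibitem{ChewPeitl26} L.~Chew, T.~Peitl, Strong (D)QBF dependency schemes via
pure paths with applications to proof checking, SAT 2026, arXiv:2605.29763.

\bibitem{Cook73} S.~A. Cook, A hierarchy for nondeterministic time complexity,
J. Comput. System Sci. 7 (1973).

\bibitem{GSSW} A.~Ge-Ernst, C.~Scholl, J.~S\'i\v{c}, R.~Wimmer, Solving
dependency quantified Boolean formulas using quantifier localization, Theoret.
Comput. Sci. 925 (2022), arXiv:1905.04755.

\bibitem{GSW19} A.~Ge-Ernst, C.~Scholl, R.~Wimmer, Localizing quantifiers for
DQBF, FMCAD 2019.

\bibitem{Gitina13} K.~Gitina, S.~Reimer, M.~Sauer, R.~Wimmer, C.~Scholl,
B.~Becker, Equivalence checking of partial designs using dependency quantified
Boolean formulae, ICCD 2013.

\bibitem{NS22} L.~T.~D. Nguyen, L.~Stra{\ss}burger, A system of interaction
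and structure III: The complexity of BV and pomset logic, arXiv:2209.07825.

\bibitem{PRA01} G.~Peterson, J.~Reif, S.~Azhar, Lower bounds for multiplayer
noncooperative games of incomplete information, Comput. Math. Appl. 41 (2001).

\bibitem{Rabe17} M.~N. Rabe, A resolution-style proof system for DQBF, SAT
2017.

\bibitem{Retore03} C.~Retor\'e, Handsome proof-nets: perfect matchings and
cographs, Theoret. Comput. Sci. 294 (2003).

\bibitem{DQBDD} J.~S\'i\v{c}, J.~Strej\v{c}ek, DQBDD: An efficient BDD-based
DQBF solver, SAT 2021.

\bibitem{VanGelder11} A.~Van Gelder, Variable independence and resolution
paths for quantified Boolean formulas, CP 2011.

\bibitem{Prep15} R.~Wimmer, K.~Gitina, J.~Nist, C.~Scholl, B.~Becker,
Preprocessing for DQBF, SAT 2015.

\bibitem{DepDQBF16} R.~Wimmer, C.~Scholl, K.~Wimmer, B.~Becker, Dependency
schemes for DQBF, SAT 2016.

\end{thebibliography}
\end{document}
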